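# The generalized dual Minkowski problem by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the even generalized dual Minkowski problem is solvable under the subspace mass inequality. The radial functions of all competitors in the usual variational problem lie below one explicit function. The subspace mass inequality makes the $q$-th power of that function integrable, and dominated convergence then prevents a maximizing sequence from collapsing. The proof needs no John ellipsoid, no barrier body and no estimate in terms of semi-axes.

## 1. Introduction

Let $S$ be the unit sphere and $B$ the unit ball of $\mathbb R^n$, and let $du$ be spherical Lebesgue measure. A subspace $\xi$ is *proper* if $0<\dim\xi<n$. For a finite Borel measure $\mu$ on $S$, write $|\mu|=\mu(S)$ and $\mu(\xi)=\mu(\xi\cap S)$.

A *body* is a compact convex set $K$ with the origin in its interior. It is *symmetric* if $K=-K$. Its support and radial functions on $S$ are
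$$h_K(v)=\max_{x\in K}x\cdot v,\qquad \rho_K(u)=\max\{t:tu\in K\}.$$
A *star body* $Q$ is a compact star-shaped set with positive continuous radial function $\rho_Q$. For $q\in\mathbb R$, Lutwak, Yang and Zhang [LYZ] defined the generalized dual curvature measure
$$\widetilde C_q(K,Q,\eta)=\frac1n\int_{\alpha_K^*(\eta)}\rho_K^q\,\rho_Q^{n-q}\,du .$$
Here $\eta\subset S$ is a Borel set, and $\alpha_K^*(\eta)$ is the set of $u\in S$ such that $K$ has an outer unit normal in $\eta$ at the point $\rho_K(u)u$.

**Theorem 1.** *Let $q>0$ and let $Q$ be a symmetric star body. Let $\mu$ be a nonzero finite even Borel measure on $S$ such that*
$$\frac{\mu(\xi)}{|\mu|}<\min\Big\{\frac{\dim\xi}{q},\,1\Big\}\qquad\text{for every proper subspace }\xi.\tag{1}$$
*Then $\mu=\widetilde C_q(K,Q,\cdot)$ for some symmetric body $K$.*

The case $1<q<n$ is the main theorem of Li, Liu and Lu [LLL, Theorem 1.1]. We prove Theorem 1 in Sections 2 and 3. Section 4 obtains their other three theorems.

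### Previous results

For $Q=B$, Huang, Lutwak, Yang and Zhang [HLYZ] proved the theorem for $0<q\le1$, and for $1<q<n$ under a stronger hypothesis. Zhao [Z2] proved it for integers $1<q<n$, and Böröczky, Lutwak, Yang, Zhang and Zhao [BLYZZ] for all real $1<q<n$. In that setting (1) is also necessary, by Böröczky, Henk and Pollehn [BHP]. The case $q=n$ is part of the solution of the even logarithmic Minkowski problem [BLYZ].

General star bodies were treated in [LLL]. Recently Shan [Sh], for $Q=B$, and Böröczky, Mui and Zhang [BMZ], for general $Q$, replaced evenness by invariance under a group. The results of [BMZ] include Theorem 1 for every $q>0$.

For $1<q<n$, the proofs known to me, including those of 2026, all find an extremal body by the following scheme.

1. Replace each body of an extremal sequence by its John ellipsoid.
2. Estimate $\int\rho^q$ for an ellipsoid or a box in terms of its semi-axes, with cases depending on $q$. This is done with barrier bodies in [Z2, BLYZZ], and with dimension-reducing and power-reducing formulas in [LLL]. The paper [BMZ] quotes Chen's box estimate [C], which is reproved in [BKMZ].
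3. Estimate $\int\log h\,d\mu$ in terms of the same semi-axes, using a partition of the sphere adapted to the axes and summation by parts.
4. Match the exponents in the two estimates.

### What is new

The contribution of this paper is the proof. All four steps above are replaced by the one-line pointwise bound (3) and by Lemma 2, an integrability statement that involves no convex bodies. The argument is the same for every $q>0$. It also explains the hypothesis: the bounds $\dim\xi/q$ in (1) are exactly the condition for the majorant in (3) to be integrable (Remark 4).

The variational problem is that of [BLYZ, HLYZ]. Its first variation was computed in [HLYZ, LYZ], and we include a short derivation. Apart from basic measure theory, we use only Blaschke's selection theorem and the almost everywhere differentiability of convex functions; see [Sch].

## 2. An integrability lemma

For a finite Borel measure $\nu$ on $S$, define
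$$F_\nu(u)=\exp\int_S\log\frac1{|u\cdot v|}\,d\nu(v)\ \in[1,\infty],\qquad u\in S .$$
Then $F_{\nu+\nu'}=F_\nu F_{\nu'}$, and $F_{q\nu}=F_\nu^{\,q}$ for $q>0$.

**Lemma 2.** *If $\nu(\xi)<\dim\xi$ for every proper subspace $\xi$, then $F_\nu\in L^p(S)$ for some $p>1$.*

*Proof.* We use induction on $n$. If $n=1$, then $F_\nu\equiv1$.

Let $n\ge2$. By compactness, it suffices to show that each $e\in S$ has a neighbourhood on which $F_\nu$ is in $L^p$ for some $p>1$. For a number $\delta>0$ chosen below, let $\nu_0,\nu_1,\nu_2$ be the restrictions of $\nu$ to the sets
$$\{e\cdot v=0\},\qquad\{0<|e\cdot v|<2\delta\},\qquad\{|e\cdot v|\ge2\delta\}.$$
Then $F_\nu=F_{\nu_0}F_{\nu_1}F_{\nu_2}$.

*First factor.* The measure $\nu_0$ on $S'=S\cap e^\perp$ satisfies the hypothesis in $e^\perp$, and $|\nu_0|=\nu(e^\perp)<n-1$. By induction there is $a>1$ with $F_{\nu_0}\in L^a(S')$. Decreasing $a$, we may assume $a|\nu_0|<n-1$.

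Write $u=e\cos\theta+w\sin\theta$ with $w\in S'$. Then $u\cdot v=(w\cdot v)\sin\theta$ for $v\in S'$, so
$$\int_SF_{\nu_0}^{\,a}\,du=\int_0^\pi(\sin\theta)^{\,n-2-a|\nu_0|}\,d\theta\ \int_{S'}F_{\nu_0}^{\,a}\,dw<\infty .$$
Fix $b\in(1,\infty)$ with $1/a+1/b<1$. Neither $a$ nor $b$ depends on $\delta$.

*Second factor.* The sets $\{0<|e\cdot v|<2\delta\}$ decrease to the empty set as $\delta\downarrow0$. Choose $\delta$ so that $m=|\nu_1|<1/b$. If $m=0$, then $F_{\nu_1}\equiv1$. Otherwise, Jensen's inequality for the probability measure $\nu_1/m$, Tonelli's theorem and rotation invariance give
$$\int_SF_{\nu_1}^{\,b}\,du\le\int_S\int_S|u\cdot v|^{-bm}\,\frac{d\nu_1(v)}m\,du=\int_S|u\cdot e|^{-bm}\,du .$$
This is finite because $bm<1$.

*Third factor.* On the cap $|u-e|<\delta$ we have $|u\cdot v|\ge\delta$ for $\nu_2$-almost every $v$. So $F_{\nu_2}$ is bounded there.

By Hölder's inequality, $F_\nu$ is in $L^p$ on this cap, where $1/p=1/a+1/b<1$. ∎

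For finitely supported $\nu$, Lemma 2 is the known integrability criterion for weighted hyperplane arrangements. See [KW] for real arrangements, and [dBP, §7.2] for an inductive proof in the complex case. The use of Jensen's inequality for a measure of small mass is a classical device for logarithmic potentials, as in Brezis and Merle [BM].

## 3. Proof of Theorem 1

We have $\widetilde C_q(tK,Q,\cdot)=t^q\,\widetilde C_q(K,Q,\cdot)$ for $t>0$. So we may assume $|\mu|=1$, and it suffices to make $\widetilde C_q(K,Q,\cdot)$ a positive multiple of $\mu$.

Put $d\lambda=\frac1n\rho_Q^{n-q}\,du$. Its density lies between two positive constants. We maximize
$$V(K)=\int_S\rho_K^q\,d\lambda\qquad\text{over}\qquad\mathcal A=\Big\{K\text{ a symmetric body}:\int_S\log h_K\,d\mu\le0\Big\}.$$
Since $B\in\mathcal A$, the supremum is positive.

### Step 1. A common majorant

Let $K\in\mathcal A$. Both points $\pm\rho_K(u)u$ lie in $K$, so
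$$\rho_K(u)\le\frac{h_K(v)}{|u\cdot v|}\qquad(u,v\in S).\tag{2}$$
Take logarithms and integrate against $d\mu(v)$. This gives $\rho_K\le F_\mu$, that is,
$$\rho_K^q\le F_{q\mu}\qquad\text{for every }K\in\mathcal A.\tag{3}$$
By (1), Lemma 2 applies to $q\mu$. Hence $F_{q\mu}\in L^1(\lambda)$.

### Step 2. The maximum is attained

Let $(K_j)$ be a maximizing sequence, and put
$$r_j=\min h_{K_j}=h_{K_j}(v_j),\qquad R_j=\max\rho_{K_j}=\rho_{K_j}(u_j).$$
Then $r_jB\subset K_j\subset R_jB$, and $r_j\le1$ because $K_j\in\mathcal A$. Passing to a subsequence, assume that $v_j\to v_\infty$, $u_j\to u_\infty$, $r_j\to r\in[0,1]$ and $R_j\to R\in[0,\infty]$.

Suppose $r=0$. By (2), $\rho_{K_j}(u)\le r_j/|u\cdot v_j|\to0$ for every $u\notin v_\infty^\perp$. By (3) and dominated convergence, $V(K_j)\to0$. This is a contradiction, so $r>0$.

Suppose $R=\infty$. Then $h_{K_j}(v)\ge R_j\,u_j\cdot v\to\infty$ on the open hemisphere $\{v:u_\infty\cdot v>0\}$. By evenness and (1), this hemisphere has $\mu$-measure $\frac12(1-\mu(u_\infty^\perp))>0$. The functions $\log h_{K_j}\ge\log r_j$ are uniformly bounded below, so Fatou's lemma gives $\int\log h_{K_j}\,d\mu\to\infty$. This contradicts $K_j\in\mathcal A$, so $R<\infty$.

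By Blaschke's selection theorem, a subsequence converges to a symmetric body $K\supset rB$. Along it, the support and radial functions converge uniformly. Therefore $K\in\mathcal A$, and $K$ maximizes $V$.

### Step 3. The maximizer solves the problem

The gauge function of $K$ is convex and homogeneous, hence differentiable at almost every $u\in S$. For such $u$, its normalized gradient $\alpha(u)$ is the only outer unit normal of $K$ at $\rho_K(u)u$. Thus $\widetilde C_q(K,Q,\cdot)$ is the image of the measure $\rho_K^q\,d\lambda$ under $\alpha$. In particular, it is even and has total mass $V(K)$.

Let $\varphi$ be a continuous even function on $S$ with $\int\varphi\,d\mu=0$, and put
$$K_t=\{x:\ x\cdot v\le h_K(v)e^{t\varphi(v)}\text{ for all }v\in S\},\qquad t\in\mathbb R.$$
Then $K_0=K$, and $K_t\in\mathcal A$ because $h_{K_t}\le h_Ke^{t\varphi}$. By the definition of $K_t$,
$$\frac1{\rho_{K_t}(u)}=\max_{v\in S}\ \frac{u\cdot v}{h_K(v)}\,e^{-t\varphi(v)}.\tag{4}$$
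Fix $u$, and let $w_t$ attain this maximum. Testing (4) at time $0$ with $w_t$, and at time $t$ with $w_0$, gives
$$t\varphi(w_t)\le\log\rho_{K_t}(u)-\log\rho_K(u)\le t\varphi(w_0).\tag{5}$$

At $t=0$, the maximizers in (4) are exactly the outer unit normals at $\rho_K(u)u$. Every limit point of $w_t$ as $t\to0$ is such a maximizer. Hence $w_t\to w_0=\alpha(u)$ for almost every $u$, and for these $u$, (5) gives
$$\frac d{dt}\Big|_{t=0}\log\rho_{K_t}(u)=\varphi(\alpha(u)).$$
By (5), the difference quotients are bounded by $\max|\varphi|$, so we may differentiate under the integral sign. Since $K$ is a maximizer,
$$0=\frac1q\,\frac d{dt}\Big|_{t=0}V(K_t)=\int_S\varphi(\alpha(u))\,\rho_K^q(u)\,d\lambda(u)=\int_S\varphi\,d\widetilde C_q(K,Q,\cdot).$$

Now take $\varphi=\psi-\int\psi\,d\mu$, where $\psi$ is any continuous even function. We obtain
$$\int_S\psi\,d\widetilde C_q(K,Q,\cdot)=V(K)\int_S\psi\,d\mu .$$
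Both measures are even, so $\widetilde C_q(K,Q,\cdot)=V(K)\,\mu$. This proves Theorem 1. ∎

## 4. The range $q\le1$

For completeness we also obtain Theorems 1.2–1.4 of [LLL]. For $q\le0$ no majorant is needed, and the argument is essentially the known one [Z1, LLL].

**Theorem 3.** *Let $Q$ be a star body and $\mu$ a finite Borel measure on $S$. In (a) and (b), assume that $Q$ is symmetric and $\mu$ is even. The equation $\widetilde C_q(K,Q,\cdot)=\mu$ is solved by:*

*(a) a symmetric body, for $0<q\le1$, if and only if $\mu$ is not concentrated on a great subsphere;*

*(b) a symmetric body, for $q=0$, if and only if $\mu$ is not concentrated on a great subsphere and $|\mu|=\operatorname{vol}(Q)$;*

*(c) a body, for $q<0$, if and only if $\mu$ is not concentrated on a closed hemisphere.*

*Proof. Necessity.* Let $rB\subset K\subset RB$ with $r>0$, and let $e\in S$. For almost every $u$,
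$$u\cdot\alpha(u)=\frac{h_K(\alpha(u))}{\rho_K(u)}\ge\frac rR .$$
So $e\cdot\alpha(u)>0$ almost everywhere on the cap $|u-e|<r/R$. Hence $\widetilde C_q(K,Q,\cdot)$ gives positive mass to every open hemisphere. For $q=0$ its total mass is $\frac1n\int\rho_Q^n\,du=\operatorname{vol}(Q)$.

*Sufficiency.* Part (a) is contained in Theorem 1. For (b) and (c), follow Steps 2 and 3 with the measure $\mu/|\mu|$ and the changes below.

(b) Maximize $\int\log\rho_K\,d\lambda$ over $\mathcal A$. By (2) and rotation invariance,
$$\int_S\log\rho_{K_j}\,d\lambda\le|\lambda|\log r_j+\frac{\max\rho_Q^n}{n}\int_S\log\frac1{|u\cdot e|}\,du$$
for any fixed $e\in S$. The last integral is finite, so $r>0$. The rest of Step 2 is unchanged. Step 3, applied to this functional, gives $\widetilde C_0(K,Q,\cdot)=|\lambda|\,\mu/|\mu|$. Finally, $|\lambda|=\operatorname{vol}(Q)=|\mu|$.

(c) Drop symmetry from the definition of $\mathcal A$, and minimize $V$. If $r=0$ and $u\cdot v_\infty>0$, then $\rho_{K_j}(u)\le r_j/(u\cdot v_j)$ for large $j$, so $\rho_{K_j}(u)\to0$. Since $q<0$, Fatou's lemma gives $V(K_j)\to\infty$, a contradiction. So $r>0$.

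The proof that $R<\infty$ needs only that open hemispheres have positive $\mu$-measure, which is the hypothesis. Step 3, with all continuous test functions, gives $\widetilde C_q(K,Q,\cdot)=V(K)\,\mu/|\mu|$. A dilate of $K$ is the required body. ∎

## 5. Two remarks

Neither remark is used above.

**Remark 4 (Lemma 2 is sharp).** Let $P_\xi$ be the orthogonal projection onto a proper subspace $\xi$. For $v\in\xi\cap S$ we have $|u\cdot v|\le|P_\xi u|$, so $F_\nu(u)\ge|P_\xi u|^{-\nu(\xi)}$. The right side is integrable on $S$ only if $\nu(\xi)<\dim\xi$. Thus, for a probability measure $\mu$ and $q>0$,
$$F_\mu\in L^q(S)\iff\mu(\xi)<\frac{\dim\xi}q\ \text{ for every proper subspace }\xi .$$

**Remark 5 (Group symmetry).** For $0<q<n$ and star bodies as defined here, the method also gives the existence results of [Sh, BMZ]. Let $G\subset O(n)$ be a closed subgroup with no nonzero fixed vector. Let $Q$ and the probability measure $\mu$ be $G$-invariant, and assume (1) only for invariant proper subspaces. Then there is an invariant solution.

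We first check that Lemma 2 still applies to $q\mu$. The function $f(\xi)=q\mu(\xi)-\dim\xi$ is $G$-invariant and is negative on every nonzero invariant subspace, including $\mathbb R^n$. For all subspaces $\zeta,\xi$ it satisfies
$$f(\zeta+\xi)+f(\zeta\cap\xi)\ge f(\zeta)+f(\xi).$$
Suppose $\xi$ is a minimal nonzero subspace with $f(\xi)\ge0$. For every $g\in G$ and every subspace $\zeta$, minimality gives $f(\zeta\cap g\xi)\le f(g\xi)$, and hence $f(\zeta+g\xi)\ge f(\zeta)$. Adding finitely many images $g\xi$ produces a nonzero invariant subspace with $f\ge0$, a contradiction.

Now repeat Section 3 with invariant bodies and invariant test functions. Symmetry was used in three places.

- An invariant body has its centroid at the origin, so $-K\subset nK$ by Minkowski's classical inclusion [Sch]. Thus (2) and (3) hold with extra factors $n$ and $n^q$.
- The span of the support of $\mu$ is invariant, so it equals $\mathbb R^n$ by (1). Also $\int v\,d\mu(v)=0$, since this vector is fixed by $G$. Hence every open hemisphere has positive measure.
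- Invariant measures are determined by invariant continuous test functions, by averaging over $G$.
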